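\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\tlir}{\operatorname{tlir}}

\begin{document}

\title{Locally irregular total $2$-colourings up to a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose the vertices and edges of a graph are coloured red and blue. The \textit{red degree} of a vertex is the number of red edges at it, plus one if the vertex is red, and the blue degree is defined likewise. An edge is a \textit{conflict} if its ends have the same degree in the colour of that edge. Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak conjectured that every graph has such a colouring without conflicts. For regular graphs this is equivalent to the 1-2 Conjecture.

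We prove that every graph has a colouring whose conflicts form a matching. We also show that the conflicts can be confined to edges whose ends satisfy three explicit degree conditions. It follows that the conjecture is true for every graph with no such edge, and in particular for every graph of maximum degree at most $4$. The full conjecture remains open.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \textit{total colouring} of a graph $G$ gives a colour to every vertex and every edge, and it need not be proper. The \textit{degree of a vertex $v$ in colour $i$} is the number of edges of colour $i$ incident with $v$, plus $1$ if $v$ has colour $i$. An edge of colour $i$ is a \textit{conflict} if its ends have the same degree in colour $i$. A total colouring without conflicts is \textit{locally irregular}, and $\tlir(G)$ denotes the least number of colours in a locally irregular total colouring of $G$.

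These colourings have their origin in problems on edge weights. The 1-2-3 Conjecture of Karo\'nski, {\L}uczak, and Thomason~\cite{KLT}, proved by Keusch~\cite{Keu3}, says that the edges of a graph without isolated edges can be weighted with $1,2,3$ so that adjacent vertices receive different sums. Przyby{\l}o and Wo\'zniak~\cite{PW} conjectured that two weights are enough if the vertices are weighted as well. This was known as the 1-2 Conjecture. Deng and Qiu proved it first for regular graphs~\cite{DQ1} and then in general.

\begin{theorem}[\cite{DQ2}]\label{thm:12}
The vertices and edges of any graph can be given weights $1$ and $2$ so that adjacent vertices have different sums, where the sum at $v$ consists of the weight of $v$ and the weights of the edges at $v$.
\end{theorem}

If we think of the two weights as colours, then for a regular graph $G$ Theorem~\ref{thm:12} says precisely that $\tlir(G)\leq 2$. In 2015, Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak proposed that regularity is not needed.

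\begin{conjecture}[\cite{BBPW}]\label{conj:main}
Every graph $G$ satisfies $\tlir(G)\leq 2$.
\end{conjecture}

Theorem~\ref{thm:12} does not give this, because two vertices of different degrees may differ in one colour and agree in the other. Conjecture~\ref{conj:main} was verified for bipartite graphs in~\cite{BBPW}. The strongest further results we know of are due to Flaszczy\'nska, Gorzkowska, Grzelec, Onderko, and Wo\'zniak.

\begin{theorem}[\cite{FGGOW}]\label{thm:known}
If $G$ is a cactus, a split graph, or a graph of maximum degree at most $3$, then $\tlir(G)\leq 2$.
\end{theorem}

They also proved that $\tlir(G)\leq 5$ for planar graphs, and that $\tlir(G)\leq 2\chi(G)-2$ for every graph with an edge. For arbitrary graphs, they observed that bounds on edge-decompositions into locally irregular subgraphs carry over to $\tlir$. In this way the recent theorem of Lintzmayer, Mota, Sambinelli, and dos Santos~\cite{LMSS} gives $\tlir(G)\leq 18$.

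Here we keep the conjectured number of colours and prove that \emph{every graph has a total $2$-colouring whose conflicts form a matching} (Theorem~\ref{thm:main}). We can also say where the conflicts lie. Let $h(v)$ denote the number of neighbours of $v$ whose degree has the same parity as $d(v)$. In our colouring, an edge $uv$ can be a conflict only if $h(u)$ and $h(v)$ are odd, one of them is at least $5$, and $|d(u)-d(v)|$ is $0$ or $2$. Conjecture~\ref{conj:main} therefore holds for all graphs with no such edge. These include the graphs of maximum degree at most $4$, which improves the last case of Theorem~\ref{thm:known}. We have not been able to remove the matching in general, so we do not settle Conjecture~\ref{conj:main}.

The proof builds on the method of Keusch~\cite{Keu4,Keu3}. He separates the sides of a maximum cut by a congruence, chooses values greedily within each side, and realises these values by a flow through the cut. We use the colours of the vertices to control parities, as was done for bipartite graphs in~\cite{BBPW}. At some vertices we keep two possible values open, an idea that goes back to Kalkowski, see~\cite{KKP}. There are two difficulties that do not arise in Keusch's setting. First, the value that an edge forbids depends on the colour of that edge. Second, with only two colours the flow has to be rounded.

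In Section~\ref{sec:cut} we use parity to dispose of all edges except those inside the sides of a suitable maximum cut. In Section~\ref{sec:plans} we describe the flow and its rounding. In Section~\ref{sec:values} we show that neighbours of smaller degree do not reduce the number of values available at a vertex, and that among vertices of equal degree the greedy choice can be arranged to fail at most once per component. These results are combined in Section~\ref{sec:main}.

\section{Reduction to the sides of a maximum cut}\label{sec:cut}

We fix a graph $G$ for the rest of the paper, and we identify red with $+1$ and blue with $-1$. Given a total $2$-colouring $\sigma$, let $r(v)$ and $b(v)$ be the red and blue degrees of $v$. The \textit{value} of $v$ is
$$ s(v)=r(v)-b(v)=\sigma(v)+\sum_{e\ni v}\sigma(e)\,. $$
We have $2r(v)=d(v)+1+s(v)$ and $2b(v)=d(v)+1-s(v)$. Hence an edge $uv$ is a conflict if and only if
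\begin{equation}\label{eq:conflict}
\sigma(uv)\,\bigl(s(u)-s(v)\bigr)=d(v)-d(u)\,.
\end{equation}

Let $H$ be the spanning subgraph of $G$ formed by the edges whose ends have degrees of the same parity in $G$. Thus $h(v)$ is the degree of $v$ in $H$. The notation $d(v)$ and the word degree, without qualification, always refer to $G$. We call $v$ \textit{skew} if $h(v)$ is odd.

Fix a maximum cut $(V_0,V_1)$ of $H$, and write $p(v)=i$ for $v\in V_i$. Let $C$ be the set of edges of $H$ between $V_0$ and $V_1$, and let $F=E(H)\setminus C$. For a vertex set $X$, let $d_C(X)$ and $d_F(X)$ count the edges of $C$ and of $F$ with precisely one end in $X$. Moving every vertex of $X$ to the other side does not enlarge the cut, so
\begin{equation}\label{eq:cut}
d_F(X)\leq d_C(X)\qquad\text{for every } X\subseteq V(G)\,.
\end{equation}

We colour the edges outside $H$ once and for all. Such an edge $uv$ is blue if $p(u)=p(v)$, and red otherwise. Let $\mu(v)$ be the sum of the colours of the edges outside $H$ that are incident with $v$.

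\begin{definition}
An integer $t$ is \textbf{admissible} for $v$ if $d(v)+1+t\equiv 2p(v)\pmod 4$.
\end{definition}

In other words, $s(v)$ is admissible if and only if $r(v)\equiv p(v)\pmod 2$. Since $\mu(v)\equiv d(v)-h(v)\pmod 2$, every $t$ that is admissible for $v$ satisfies
\begin{equation}\label{eq:parity}
t-\mu(v)\equiv h(v)+1 \pmod 2\,.
\end{equation}

\begin{lemma}\label{lem:reduction}
If a total $2$-colouring extends the above colouring of the edges outside $H$, and every vertex has an admissible value, then every conflict belongs to $F$.
\end{lemma}

\begin{proof}
If $uv\in C$, then $r(u)$ and $r(v)$ have different parities. As $d(u)$ and $d(v)$ have the same parity, $b(u)$ and $b(v)$ have different parities too, so $uv$ is not a conflict in either colour.

Now let $uv$ be an edge outside $H$. If it is red, then $p(u)\neq p(v)$, and hence $r(u)\neq r(v)$. If it is blue, then $r(u)$ and $r(v)$ have the same parity while $d(u)$ and $d(v)$ do not, and hence $b(u)\neq b(v)$.
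\end{proof}

\section{Plans and their realisation}\label{sec:plans}

Colouring an edge of $F$ changes the values of both its ends by the same amount. The edges of $C$ allow us to distribute this change more freely.

\begin{definition}
A \textbf{plan} on a set $F'$ of edges assigns to each edge $e=uv$ of $F'$ a pair $(a_e(u),a_e(v))$ of one of the forms
$$ (0,0),\quad (\pm2,0),\quad (0,\pm2),\quad (\pm1,\pm1)\,, $$
with arbitrary signs. We write $a(v)$ for the sum of $a_e(v)$ over all edges $e\in F'$ incident with $v$.
\end{definition}

The next lemma is a reformulation of the flow lemma of Keusch~\cite[Lemma~2]{Keu4}. We include a proof in our notation. The number $0$ stands for an edge that is not yet coloured.

\begin{lemma}\label{lem:flow}
For every plan on $F$ there is a function $\sigma:E(H)\to\{-1,0,1\}$ such that
\begin{itemize}
\item $\sigma(e)=\frac12\bigl(a_e(u)+a_e(v)\bigr)$ for every edge $e=uv$ in $F$, and
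\item $\sum_{e\in E(H),\,e\ni v}\sigma(e)=a(v)$ for every vertex $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\sigma$ on $F$ by the first condition. For $e=uv$ in $F$, put $f_e(v)=a_e(v)-\sigma(e)$. Then $f_e(v)\in\{-1,0,1\}$ and $f_e(u)=-f_e(v)$. Let
$$ g(v)=(-1)^{p(v)}\sum_{e\in F,\,e\ni v}f_e(v)\,. $$
The ends of an edge of $F$ lie on the same side of the cut, so their contributions to $g$ cancel. Therefore $\sum_v g(v)=0$, and by~\eqref{eq:cut} we have $\sum_{v\in X}g(v)\leq d_F(X)\leq d_C(X)$ for every vertex set $X$.

By the integral max-flow min-cut theorem, these conditions allow us to orient some of the edges of $C$ so that the out-degree minus the in-degree of every vertex $v$ equals $g(v)$. Put $\sigma(e)=1$ if $e$ is directed from $V_0$ to $V_1$, put $\sigma(e)=-1$ if it is directed from $V_1$ to $V_0$, and put $\sigma(e)=0$ on the rest of $C$. The edges of $C$ at $v$ now have sum $(-1)^{p(v)}g(v)=\sum_e f_e(v)$. Adding the edges of $F$ at $v$ gives $a(v)$.
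\end{proof}

The uncoloured edges will be coloured alternately along trails. We need some control over the errors this creates.

\begin{lemma}\label{lem:round}
Let $U$ be a graph, and let a sign $\eta(v)\in\{-1,1\}$ be given for each vertex of even degree in $U$. Let $\{x_1,y_1\},\ldots,\{x_q,y_q\}$ be disjoint pairs of vertices of odd degree in $U$. Then the edges of $U$ can be coloured with $\pm1$ so that the sums $\lambda(v)$ of the colours at the vertices satisfy the following.
\begin{itemize}
\item If $v$ has odd degree in $U$, then $\lambda(v)\in\{-1,1\}$.
\item If $v$ has even degree in $U$, then $\lambda(v)\in\{0,2\eta(v)\}$.
\item For each $i$, we have $\lambda(x_i)=1$ or $\lambda(y_i)=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
In a component where all degrees are even, we colour an Euler tour alternately, starting at some vertex $v$ with the colour $\eta(v)$. This gives $\lambda(v)\in\{0,2\eta(v)\}$, and $\lambda=0$ at the other vertices of the component.

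The remaining components decompose into open trails such that each vertex of odd degree is an end of precisely one trail and no other vertex is an end. Colouring each trail alternately ensures the first two conditions. Each trail has two alternating colourings, and they give opposite values of $\lambda$ at each of its ends.

Form a bipartite multigraph by joining each pair $\{x_i,y_i\}$ to the trail ending at $x_i$ and to the trail ending at $y_i$. Every pair has degree $2$ and every trail has degree at most $2$. By Hall's theorem, the pairs can be matched to distinct trails. We colour the trail matched to $\{x_i,y_i\}$ so that $\lambda(x_i)=1$ if it ends at $x_i$, and so that $\lambda(y_i)=-1$ otherwise.
\end{proof}

\section{Choosing the values of the vertices}\label{sec:values}

We shall treat the vertices in order of increasing degree. Each treated vertex $u$ will have a \textit{range} $R(u)$, which is a set of the form $\{t\}$ or $\{t-4,t\}$ with $t$ admissible for $u$. The final value of $u$ will lie in its range. If the range has two elements, then we say that $u$ \textit{floats}.

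A \textit{lower neighbour} of $v$ is a vertex $u$ with $uv\in F$ and $d(u)<d(v)$. Suppose that all lower neighbours of $v$ have ranges. For each of them we define a \textit{threshold}
$$ \kappa_u=\min R(u)+d(v)-d(u)\,. $$
This number is admissible for $v$, because $p(u)=p(v)$ and $d(v)-d(u)$ is even. For every $t$ that is admissible for $v$, let
$$ \sigma_t(uv)=\begin{cases} \phantom{-}1 & \text{if } t\geq\kappa_u,\\ -1 & \text{if } t<\kappa_u,\end{cases}
\qquad\text{and}\qquad
\psi_v(t)=t-\mu(v)-2\sum_u \sigma_t(uv)\,, $$
where the sum is over the lower neighbours of $v$. If $v$ is to have value $t$, we intend to give $uv$ the colour $\sigma_t(uv)$ by setting $a_{uv}(v)=2\sigma_t(uv)$ and $a_{uv}(u)=0$. Then $\psi_v(t)$ is the part of $t$ that has to come from elsewhere.

\begin{lemma}\label{lem:safe}
Let $u$ be a lower neighbour of $v$, and let $t$ be admissible for $v$. Suppose that $s(u)\in R(u)$, that $s(v)=t$, and that $uv$ has colour $\sigma_t(uv)$. If $uv$ is a conflict, then $u$ floats, $d(v)=d(u)+2$, and $t=\kappa_u$.
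\end{lemma}

\begin{proof}
Put $\delta=d(v)-d(u)$, so $\delta\geq 2$. If $uv$ is a blue conflict, then~\eqref{eq:conflict} gives $t=s(u)+\delta\geq\kappa_u$, contrary to the definition of $\sigma_t$. So $uv$ is red, and $t=s(u)-\delta$. Now $t\geq\kappa_u$ gives
$$ 4\geq s(u)-\min R(u)\geq 2\delta\geq 4\,. $$
Equality holds throughout, which proves the lemma.
\end{proof}

Let $n(t)$ be the number of lower neighbours $u$ of $v$ with $\kappa_u=t$. For admissible $t$ we have
\begin{equation}\label{eq:step}
\psi_v(t)-\psi_v(t-4)=4-4n(t)\,.
\end{equation}
So all values of $\psi_v$ lie in one residue class modulo $4$, which we denote by $W(v)$. By~\eqref{eq:parity}, this class consists of even numbers if and only if $v$ is skew. For $w\in W(v)$, let $\tau_v(w)$ be the least admissible $t$ with $\psi_v(t)\geq w$. It exists because $\psi_v(t)-t$ is bounded.

The following lemma shows that every member of $W(v)$ is attained away from the thresholds, however many lower neighbours there are.

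\begin{lemma}\label{lem:first}
If $w\in W(v)$ and $t=\tau_v(w)$, then $\psi_v(t)=w$, $\psi_v(t-4)=w-4$, $n(t)=0$, and $n(t-4)\leq 1$. In particular, $\tau_v$ is injective.
\end{lemma}

\begin{proof}
By the minimality of $t$, we have $\psi_v(t-4)\leq w-4$. Together with $\psi_v(t)\geq w$ and~\eqref{eq:step}, this gives the first three statements. Applying~\eqref{eq:step} once more, we get $\psi_v(t-8)=w-8+4n(t-4)$. This is less than $w$, so $n(t-4)\leq1$.
\end{proof}

We now turn to neighbours of equal degree. Here a vertex that has too few values available may postpone its choice and share an edge with a later vertex.

\begin{lemma}\label{lem:block}
Let $K$ be a connected graph with at least two vertices. For each vertex $v$, let $W(v)$ be a residue class modulo $4$ and let $\tau_v:W(v)\to\mathbb Z$ be injective. Then there are numbers $w(v)\in W(v)$ and a plan on $E(K)$ such that
\begin{itemize}
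\item $|w(v)-a(v)|\leq 1$ for every vertex $v$, and
\item $\tau_u(w(u))\neq\tau_v(w(v))$ for every edge $uv$, with at most one exception.
\end{itemize}
If some class $W(v)$ consists of odd numbers, then no exception is needed.
\end{lemma}

\begin{proof}
Choose a vertex $z$, if possible so that $W(z)$ consists of odd numbers. Order the vertices so that $z$ is last and every other vertex has a later neighbour. We go through the vertices in this order. A vertex that has been considered is either \textit{settled}, meaning that $w$ has been chosen there, or \textit{pending}. A pending vertex will be settled as soon as its first later neighbour is considered.

Suppose that we consider $v$, and that it has $k$ settled neighbours and $j$ pending neighbours. We say that $v$ \textit{owns} the $k$ edges to the former, and that the $j$ edges to the latter are \textit{shared}. Call $w\in W(v)$ \textit{free} if $\tau_v(w)\neq\tau_u(w(u))$ for each of the $k$ settled neighbours $u$. At most $k$ members of $W(v)$ are not free.

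First, suppose $j=0$. If there is a free $w$ with $|w|\leq 2k+1$, then we settle $v$ with it. Assume there is none. The interval $[-2k-1,2k+1]$ contains $k+1$ members of each residue class modulo $4$, except for the class of $2k+2$, of which it contains $k$. Hence $W(v)$ is the class of $2k+2$, and $\tau_v$ maps its $k$ members in this interval bijectively to the numbers $\tau_u(w(u))$ of the $k$ settled neighbours. It follows that both $2k+2$ and $-2k-2$ are free. If $v\neq z$, then $v$ becomes pending, with these two numbers as its \textit{candidates}. If $v=z$, then $k\geq1$, and we settle $z$ with any member of $W(z)$ in the interval. This creates precisely one exceptional edge, and it can happen only if $W(z)$ consists of even numbers.

Now suppose $j\geq1$. The interval $[-2k-2,2k+2]$ contains at least $k+1$ members of $W(v)$, so we can settle $v$ with a free one. We then settle each pending neighbour $u$ with a candidate for which $\tau_u(w(u))\neq\tau_v(w(v))$. This creates no exceptional edge. Indeed, every neighbour of $u$ considered before $v$ precedes $u$ and was already settled when $u$ became pending, and both candidates of $u$ were free.

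In the end all vertices are settled. If $v$ owns $k$ edges and is incident with $\ell$ shared edges, then $|w(v)|\leq 2k+\ell+1$ in each of the cases above. On an edge $e$ owned by $v$ we may choose any $a_e(v)\in\{-2,0,2\}$, with $0$ at the other end. On a shared edge we may choose $\pm1$ at each end independently. Thus $a(v)$ can be made equal to any integer of absolute value at most $2k+\ell$ with the same parity as $\ell$, independently for each $v$. One of these integers differs from $w(v)$ by at most $1$.
\end{proof}

\section{Total $2$-colourings of arbitrary graphs}\label{sec:main}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Every graph $G$ has a total $2$-colouring in which the conflicts form a matching, and every conflict $uv$ satisfies
\begin{itemize}
\item[(a)] $h(u)$ and $h(v)$ are odd,
\item[(b)] $\max\{h(u),h(v)\}\geq5$, and
\item[(c)] $|d(u)-d(v)|\in\{0,2\}$.
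\end{itemize}
\end{theorem}

\begin{proof}
Call an edge of $F$ \textit{special} if both its ends are skew and it is adjacent to no other edge of $F$. The ends of special edges are also called special, and the other vertices are \textit{ordinary}. A \textit{cell} is a component of the graph formed by the ordinary vertices and those edges of $F$ that join two ordinary vertices of equal degree. We first construct a plan on $F$ together with ranges for the ordinary vertices, and then we turn the plan into a colouring.

\medskip
\noindent\textit{Constructing the plan.}
We treat the cells one at a time, in order of non-decreasing degree. When a cell is treated, we define the plan on its edges and on the edges to the lower neighbours of its vertices. We may also \textit{mark} one of these edges. We maintain the following conditions, where $a(v)$ refers to the part of the plan defined so far.
\begin{itemize}
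\item[(i)] If $R(v)=\{t\}$, then $|t-\mu(v)-a(v)|\leq1$.
\item[(ii)] If $R(v)=\{t-4,t\}$, then $\mu(v)+a(v)=t-2$. Moreover, $v$ is skew, forms a cell by itself, and is incident with no marked edge.
\item[(iii)] Let $e=uv$ be an unmarked edge on which the plan is defined. If $d(u)=d(v)$, then $R(u)$ and $R(v)$ are disjoint. Otherwise $\frac12(a_e(u)+a_e(v))=\pm1$, and with this colour $e$ is not a conflict for any $s(u)\in R(u)$ and $s(v)\in R(v)$.
\item[(iv)] The marked edges form a matching and satisfy (a) and (c).
\end{itemize}

Let $K$ be the next cell. For $v\in V(K)$, define the thresholds, $\psi_v$, $W(v)$ and $\tau_v$ as in Section~\ref{sec:values}, using the current ranges. To \textit{attach $v$ at $t$} means to set $a_{uv}(v)=2\sigma_t(uv)$ and $a_{uv}(u)=0$ for every lower neighbour $u$ of $v$.

Suppose first that $K$ has at least two vertices. We apply Lemma~\ref{lem:block} and mark the exceptional edge, if there is one. In that case every vertex of $K$ is skew, so (iv) is preserved. For each vertex $v$ of $K$, we put $t=\tau_v(w(v))$, attach $v$ at $t$, and set $R(v)=\{t\}$. Since $\psi_v(t)=w(v)$ by Lemma~\ref{lem:first}, condition (i) holds at $v$. Since $t$ is not a threshold, Lemma~\ref{lem:safe} shows that the edges to the lower neighbours satisfy (iii). The unmarked edges of $K$ satisfy (iii) by Lemma~\ref{lem:block}.

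Suppose next that $K$ is a single vertex $v$. If $W(v)$ contains some $w\in\{-1,0,1\}$, then we put $t=\tau_v(w)$, attach $v$ at $t$, and set $R(v)=\{t\}$. The conditions hold for the same reasons as before.

We may thus assume that $2\in W(v)$, so $v$ is skew. Put $t=\tau_v(2)$ and attach $v$ at $t$. Then $\mu(v)+a(v)=t-2$. Since $n(t)=0$, the colourings $\sigma_t$ and $\sigma_{t-4}$ coincide. If $v$ has no floating lower neighbour $u$ with $d(v)=d(u)+2$ and $\kappa_u=t-4$, then we set $R(v)=\{t-4,t\}$. Now (ii) holds at $v$, and (iii) follows from Lemma~\ref{lem:safe}.

In the remaining case, let $u$ be such a neighbour. It is the only lower neighbour with threshold $t-4$, by Lemma~\ref{lem:first}. At present $(a_{uv}(u),a_{uv}(v))=(0,2)$. We change this pair to $(1,1)$ and mark $uv$. We set $R(v)=\{t-4\}$, and we delete the smaller element of $R(u)$. Now
$$ \mu(v)+a(v)=t-3\qquad\text{and}\qquad \mu(u)+a(u)=\max R(u)-1\,, $$
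so (i) holds at both $u$ and $v$. The edges from $v$ to its other lower neighbours satisfy (iii) by Lemma~\ref{lem:safe}, and shrinking $R(u)$ cannot violate (iii). As $u$ was floating, it is skew and was incident with no marked edge. Hence (iv) is preserved.

When all cells have been treated, we extend the plan to the special edges. We name the ends of each special edge $e=xy$ so that $\mu(x)\geq\mu(y)$, and we set $a_e(x)=1$ and $a_e(y)=-1$.

\medskip
\noindent\textit{Colouring the edges.}
Let $\sigma$ be given by Lemma~\ref{lem:flow}. It is $0$ on the special edges. Let $U$ be the spanning subgraph of $H$ formed by the other edges $e$ with $\sigma(e)=0$. The number of edges of $H$ at $v$ on which $\sigma$ is $0$ has the parity of $h(v)+a(v)$. At a special vertex this number is even, so every special vertex has odd degree in $U$.

For an ordinary vertex $v$, let
$$ D(v)=\max R(v)-\mu(v)-a(v)\,. $$
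By (i) and (ii), we have $D(v)=2$ if $v$ floats, and $D(v)\in\{-1,0,1\}$ otherwise. By~\eqref{eq:parity}, $v$ has even degree in $U$ if and only if $D(v)$ is odd. For these vertices we put $\eta(v)=D(v)$. We now colour $U$ by Lemma~\ref{lem:round}, using the ends $x,y$ of the special edges as the pairs. All edges other than the special ones are then coloured, and the sum of the colours of these edges at a vertex $v$ is
$$ q(v)=\mu(v)+a(v)+\lambda(v)\,. $$

\medskip
\noindent\textit{Colouring the ordinary vertices.}
If $v$ is ordinary and does not float, then either $D(v)=0$ and $\lambda(v)=\pm1$, or $D(v)=\pm1$ and $\lambda(v)\in\{0,2D(v)\}$. In both cases $D(v)-\lambda(v)=\pm1$, and we give $v$ this colour. Then $s(v)$ is the element of $R(v)$. If $v$ floats, then $\lambda(v)=\pm1$, and we give $v$ the colour $\lambda(v)$. Then $s(v)=\max R(v)-2+2\lambda(v)$, which lies in $R(v)$. By (iii) and~\eqref{eq:conflict}, no unmarked edge of $F$ between ordinary vertices is a conflict.

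\medskip
\noindent\textit{Colouring the special edges and vertices.}
Let $e=xy$ be special. Since $\lambda(x)=1$ or $\lambda(y)=-1$, we have
$$ q(x)-q(y)=\mu(x)-\mu(y)+2+\lambda(x)-\lambda(y)\geq 2\,. $$
Let $v\in\{x,y\}$, and note that $q(v)\equiv d(v)+1\pmod 2$. For either colour of $e$, precisely one colour of $v$ makes the value of $v$ admissible. Denote this value by $s^+(v)$ if $e$ is red, and by $s^-(v)$ if $e$ is blue. If $q(v)$ is admissible, then $s^+(v)=s^-(v)=q(v)$. Otherwise $s^+(v)=q(v)+2$ and $s^-(v)=q(v)-2$. In both cases $s^+(v)+s^-(v)=2q(v)$.

If $e$ were a conflict in both colours, then~\eqref{eq:conflict} would give
$$ s^+(x)-s^+(y)=d(y)-d(x)\qquad\text{and}\qquad s^-(x)-s^-(y)=d(x)-d(y)\,. $$
Adding these equations gives $q(x)=q(y)$, a contradiction. So we can colour $e$, $x$ and $y$ such that the values of $x$ and $y$ are admissible and $e$ is not a conflict. This changes no other value.

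\medskip
Every vertex now has an admissible value, so by Lemma~\ref{lem:reduction} all conflicts lie in $F$. We have shown that they must be marked edges. By (iv), they form a matching and satisfy (a) and (c). Finally, a marked edge has two skew ends and is not special, so one of its ends $v$ is incident with at least two edges of $F$. Applying~\eqref{eq:cut} with $X=\{v\}$ gives $h(v)\geq4$. Since $h(v)$ is odd, (b) follows.
\end{proof}

\begin{corollary}\label{cor:exact}
If no edge of $G$ satisfies all of the conditions (a), (b) and (c) in Theorem~\ref{thm:main}, then $\tlir(G)\leq2$.
\end{corollary}

\begin{proof}
The colouring given by Theorem~\ref{thm:main} has no conflicts.
\end{proof}

For example, this applies whenever the skew vertices form an independent set, and whenever no vertex has five neighbours whose degrees have the same parity as its own. The second condition gives the following.

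\begin{corollary}\label{cor:four}
Every graph $G$ of maximum degree at most $4$ satisfies $\tlir(G)\leq2$.
\end{corollary}

\begin{proof}
We have $h(v)\leq d(v)\leq 4$ for every vertex $v$, so no edge satisfies (b).
\end{proof}

The exceptional edge in Lemma~\ref{lem:block} cannot always be avoided. Let $K$ be a triangle, let each $W(v)$ be the class of $2$ modulo $4$, and let each $\tau_v$ be the identity. Every plan has $|a(v)|\leq4$, which leaves only the two numbers $\pm2$ for three vertices. By~\eqref{eq:cut}, a cell can be a triangle of skew vertices only if its vertices have degree at least $5$. Removing the matching from Theorem~\ref{thm:main} will therefore need a further idea, and the first case to consider is the following.

\begin{question}
Does every graph $G$ of maximum degree $5$ satisfy $\tlir(G)\leq2$?
\end{question}

\end{document}
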